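\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[sc]{mathpazo}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\title{\bf A Short Proof of the D1 Classification\\ for AI-Assisted Signaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of Vaccari's classification of
separation, pooling, and partial pooling when senders can privately buy AI
assistance. In any D1 equilibrium, the high type maximizes its cost advantage
among the signals that the low type would be willing to send in exchange for the
best assessment. Once signals are indexed by their cost to the low type, this is
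a problem in one variable, whose objective increases except on a single interval.
Every existence and uniqueness statement in the classification can be read from
its solution, including the boundary cases.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider an employer who receives an unexpectedly polished application. Whether
it points to a strong candidate depends on how much more it would have cost a
weak one. Paid AI assistance complicates this inference. Weak candidates find a
subscription worthwhile sooner, so the cost difference can shrink over a range of
qualities before it grows again.

\citet{Vaccari} models this situation with two types and two signals: an artifact
that AI can help produce, and a limited amount of hard evidence. Theorem~1 of
that paper determines when separation, pooling, and partial pooling survive the
D1 refinement. Its analysis of monopoly pricing and verification rests on that
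theorem.

This paper proves the theorem in full from one maximization problem. The first
step shows that an outcome satisfies D1 exactly when the low type gets the same
nonnegative payoff from every signal in use, and the high type maximizes its cost
advantage within the low type's budget. The second step lists the maximizers for
every budget. Each kind of outcome is then checked by looking up one budget in
the list.

The original proof examines the candidate outcomes separately. It solves a
least-cost deterrence problem (Lemma~2 there), bounds the cost of two-dimensional
deviations from a pool (Lemma~B.1), and restricts equilibrium supports through
three deviation arguments (Lemma~B.2). It then bounds deviations from separation
in two capacity ranges, computes the pools on a flat cost-advantage interval, and
obtains uniqueness by solving for equilibria in which the high type mixes between
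a shared and a revealing signal. Of these steps, the proof below keeps only the
comparison of marginal costs. It uses D1 to rule out an outcome just once, and
its equilibrium analysis is the same at every capacity.

\paragraph{Related literature.}

The model and the theorem are due to \citet{Vaccari}, whose proof is the only
earlier one I know. Also taken from that paper are the threshold form of D1, the
supporting off-path beliefs, the shape of the artifact cost advantage, and the
observation that hard evidence is used first. Its Appendix~D contains the closest
argument. To establish existence and selection under tariff menus, it tests D1 by
maximizing the cost advantage within the \emph{high} type's budget. That test is
not used for the classification. Using the \emph{low} type's budget puts signals,
assessments, and the theorem's thresholds on one axis, and the set of maximizers
then gives the equilibrium support as well as the test.

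The idea of locating D1 outcomes by maximizing the high type's payoff at a fixed
payoff for the low type is not new. \citet{DG} use it for signaling with grades,
and \citet{DGV} use it for security design. Lemma~\ref{lem:d1} is a version of
that principle for additively separable costs, proved here from the definitions.
The contribution is the resulting proof of the classification.

Least-cost separation goes back to \citet{Spence} and \citet{Riley}, and the
refinement to \citet{BS} and \citet{CK}. \citet{CS} and \citet{Ramey} obtain
uniqueness under single-crossing conditions, which can fail here. \citet{CIS}
study D1 under double crossing with a continuum of types. No result from any of
these papers is used in the proofs.

Section~\ref{sec:model} describes the game. Section~\ref{sec:signaling} states
the two lemmas and the theorem, and Appendix~\ref{app:proofs} proves them. A
short supplement removes the finite-support restriction from the uniqueness
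statements.

\section{The model}
\label{sec:model}

The game is the signaling stage of \citet{Vaccari}, at a fixed technology,
tariff, and capacity.

\paragraph{Players and information.}

A sender's type $i\in\{\ell,h\}$ is private. Abilities are $\theta_\ell<\theta_h$,
with gap $\Delta=\theta_h-\theta_\ell$, and the high type has probability
$\pi\in(0,1)$. The sender chooses a signal $s=(q,\tau)\in[0,\infty)\times[0,Q]$.
Here $q$ is artifact quality, $\tau$ is hard evidence, and $Q\geq0$ is capacity.
A receiver sees $s$ and assigns probability $\mu(s)$ to the high type.

\paragraph{Production and tariffs.}

A unit of quality costs type $i$ effort $\kappa_i$ when produced by hand. After
paying a fee $F\geq0$, the sender may instead produce up to $L\in(0,\infty)$
units with AI, each at price $p\geq0$ and effort $\epsilon_i$. Write
$b_i=\kappa_i-p-\epsilon_i$ for the saving per assisted unit. The method is
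unobserved, so the sender takes the cheapest one, and quality $q$ costs
\begin{equation}
\label{eq:cost}
C_i(q)=\kappa_iq-\bigl(b_i\min\{q,L\}-F\bigr)_+,
\end{equation}
where $(z)_+=\max\{z,0\}$. Total costs are
\[
c_\ell(s)=C_\ell(q)+\tau\quad\text{and}\quad c_h(s)=C_h(q)+\rho\tau .
\]

\begin{assumption}
\label{ass}
The cost parameters satisfy
\[
0<\epsilon_h<\epsilon_\ell<\kappa_h,\qquad
\epsilon_\ell-\epsilon_h<\kappa_\ell-\kappa_h,\qquad
0<\rho<\min\Bigl\{\frac{\kappa_h}{\kappa_\ell},
\frac{\epsilon_h}{\epsilon_\ell}\Bigr\}.
\]
\end{assumption}

Each $C_i$ is continuous and piecewise linear, with $C_i(0)=0$ and slopes in
$\{\kappa_i,p+\epsilon_i\}$. It is therefore an increasing bijection of
$[0,\infty)$. The high type's \emph{cost advantage} is $W=c_\ell-c_h$, and its
artifact component is $W_1=C_\ell-C_h$.

\paragraph{Payoffs.}

The receiver has quadratic loss, so its assessment is the posterior mean of
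ability. Measured from $\theta_\ell$, this assessment is
$a(s)=\mu(s)\Delta\in[0,\Delta]$. Type $i$ receives $a(s)-c_i(s)$.

\paragraph{Equilibrium.}

An \emph{outcome} consists of a finitely supported signal distribution for each
type and the assessments that Bayes' rule assigns to the signals in use. A
perfect Bayesian equilibrium adds assessments at unused signals under which each
type uses only best responses. Its payoffs $u_\ell,u_h$ are nonnegative, because
the origin $(0,0)$ is free.

At an unused signal, D1 gives zero probability to one type if the other type
strictly gains from some assessment, and strictly gains from every assessment at
which the first weakly gains. Put $\gamma_i(s)=u_i+c_i(s)\geq0$. Type $i$ gains
weakly from assessments in $[\gamma_i(s),\Delta]$ and strictly from those in
$(\gamma_i(s),\Delta]$. Thus D1 says exactly that, at unused signals,
\begin{equation}
\label{eq:d1}
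\begin{aligned}
\gamma_h(s)<\min\{\gamma_\ell(s),\Delta\}&\ \Longrightarrow\ a(s)=\Delta,\\
\gamma_\ell(s)<\min\{\gamma_h(s),\Delta\}&\ \Longrightarrow\ a(s)=0 .
\end{aligned}
\end{equation}
A \emph{D1 outcome} is the outcome of an equilibrium satisfying \eqref{eq:d1}.

\section{Signaling and the cost of imitation}
\label{sec:signaling}

\subsection{The low type's budget}

A low type with payoff $u$ would spend at most $\Delta-u$ to be taken for a high
type. For a budget $B\geq0$, define
\[
M(B)=\operatorname*{arg\,max}\,\{W(s): c_\ell(s)\leq B\}.
\]
The constraint set is compact and contains the origin, so $M(B)$ is nonempty.

\begin{lemma}
\label{lem:d1}
An outcome that gives the low type expected payoff $u$ is a D1 outcome if and
only if
\begin{enumerate}[label=\textup{(\alph*)}]
\item $u\geq0$, and $a(s)=u+c_\ell(s)$ at every signal used by either type;
\item every signal used by the high type belongs to $M(\Delta-u)$.
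\end{enumerate}
\end{lemma}

The low type's incentive constraint prevents the high type from earning more than
$u$ plus the largest advantage within the budget. D1 prevents it from earning
less, since it could then obtain full recognition at a maximizing signal.

\subsection{The signals with the greatest advantage}

For $t\geq0$, let
\[
s(t)=\bigl(q(t),\min\{t,Q\}\bigr),\qquad q(t)=C_\ell^{-1}\bigl((t-Q)_+\bigr).
\]
This signal costs the low type $t$ and uses as much hard evidence as possible.

An offer lies in the \emph{shared-signal regime} if
\begin{equation}
\label{eq:regime}
F>0,\qquad p+\epsilon_\ell\leq\kappa_h,\qquad x:=F/b_\ell<L .
\end{equation}
Within the regime, call the price \emph{strict} if $p+\epsilon_\ell<\kappa_h$,
and call equality the \emph{price boundary}. At a strict price, let $q_E$ be the
first quality above $x$ with $W_1(q_E)=W_1(x)$. The proof of
Lemma~\ref{lem:max} shows that it exists. At the boundary, let
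$q_E=\min\{L,F/(\epsilon_\ell-\epsilon_h)\}$. In both cases, set
\[
v=\kappa_\ell x+Q\quad\text{and}\quad E=C_h(q_E)-C_h(x).
\]

\begin{lemma}
\label{lem:max}
In the shared-signal regime, $s(v)=(x,Q)$ and $s(v+E)=(q_E,Q)$. For every offer
and every $B\geq0$,
\[
M(B)=\{s(t):t\in T(B)\},
\]
where $T(B)=\{B\}$ unless the offer lies in the regime and $v<B\leq v+E$. In that
case,
\[
T(B)=
\begin{cases}
\{v\}&\text{at a strict price, if }B<v+E,\\
\{v,B\}&\text{at a strict price, if }B=v+E,\\
[v,B]&\text{at the price boundary.}
\end{cases}
\]
\end{lemma}

Along the path $s(t)$, the advantage rises until the low type adopts AI at $t=v$.
It exceeds that level again only after $t=v+E$. A maximizer therefore exhausts
the budget unless the budget falls between these two points.

\subsection{Separation, pooling, and partial pooling}

In \emph{Riley separation}, the low type sends the origin and the high type sends
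$(q_R,\tau_R)=s(\Delta)$.\footnote{This is the high type's unique cheapest signal
with $c_\ell\geq\Delta$. The proof of Lemma~\ref{lem:max} shows that $s(t)$
uniquely minimizes $c_h$ subject to $c_\ell=t$, and $c_h(s(t))$ strictly
increases with $t$.} In \emph{pure pooling}, both types send one common signal.
In \emph{partial pooling at $(x,Q)$}, the high type sends $(x,Q)$, while the low
type sends it with probability $\alpha\in(0,1)$ and otherwise sends the origin,
where
\begin{equation}
\label{eq:alpha}
\mu(x,Q)=\frac v\Delta\quad\text{and}\quad
\alpha=\frac{\pi(\Delta-v)}{(1-\pi)v}.
\end{equation}

\begin{theorem}[{\citealp[Theorem~1]{Vaccari}}]
\label{thm}
Let Assumption~\ref{ass} hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Outside the shared-signal regime, there is exactly one D1 outcome, namely
Riley separation. In the regime at a strict price, Riley separation is a D1
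outcome if and only if $q_R\leq x$ or $q_R\geq q_E$. At the price boundary, it is
always a D1 outcome. No other pure separating outcome is ever a D1 outcome.

\item In the regime, some pure pooling outcome is a D1 outcome if and only if
\[
v\leq\pi\Delta\quad\text{and}\quad E\geq(1-\pi)\Delta .
\]
The D1 pool of least quality is then at $(x,Q)$, where the posterior is $\pi$.

\item In the regime, partial pooling at $(x,Q)$ is a D1 outcome if and only if
\[
\pi\Delta<v<\Delta\quad\text{and}\quad E\geq\Delta-v .
\]
If, in addition, the price is strict and $E>\Delta-v$, there is no other D1
outcome.
\end{enumerate}
\end{theorem}

Table~\ref{tab} shows where the conditions come from. Each outcome fixes the low
type's payoff, and hence the budget at which to apply Lemma~\ref{lem:max}.

\begin{table}[htbp]
\centering
\begin{tabular}{@{}llll@{}}
\toprule
Outcome & High type's signal & Payoff $u$ & Condition (b)\\
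\midrule
Riley separation & $s(\Delta)$ & $0$ & $\Delta\in T(\Delta)$\\
Pooling at $(x,Q)$ & $s(v)$ & $\pi\Delta-v$ & $v\in T\bigl(v+(1-\pi)\Delta\bigr)$\\
Partial pooling at $(x,Q)$ & $s(v)$ & $0$ & $v\in T(\Delta)$\\
\bottomrule
\end{tabular}
\caption{\textbf{One test for three outcomes.} The last column restates
condition (b) of Lemma~\ref{lem:d1} at the budget $\Delta-u$.}
\label{tab}
\end{table}

\section{Conclusion}

Separation, pooling, and partial pooling in this model all solve the same
problem: the high type seeks the greatest cost advantage within the low type's
budget. Technology, tariff, and capacity enter the classification only through
the interval $[v,v+E]$ and through whether the advantage dips or stays flat on
it. The closed form for $E$ and the selection among D1 outcomes, which
\citet{Vaccari} develops for the provider's problem, are not needed for the
theorem.

\section*{Disclosure}

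This paper was written by Claude, an AI model. It has not been refereed.

\appendix
\numberwithin{equation}{section}

\section{Proofs of the signaling results}
\label{app:proofs}

\subsection{The budget characterization}

\begin{proof}[Proof of Lemma~\ref{lem:d1}]
Let $B=\Delta-u\geq0$, and let $D$ be the value of $W$ on $M(B)$. For any signal
$s$ and any assessment $a\leq\Delta$ with $a-c_\ell(s)\leq u$,
\begin{equation}
\label{eq:bound}
a-c_h(s)\leq u+D,\quad\text{with equality iff } a=u+c_\ell(s)\text{ and }s\in M(B).
\end{equation}
If $c_\ell(s)\leq B$, this follows by adding $a-c_\ell(s)\leq u$ and
$W(s)\leq D$. Otherwise, scale $s$ toward the origin to a signal $s'$ with
$c_\ell(s')=B$. Then $a-c_h(s)<\Delta-c_h(s')=u+W(s')\leq u+D$.

\textit{Necessity.} In a D1 equilibrium, $u\geq0$ and $a(s)-c_\ell(s)\leq u$ for
all $s$, with equality at the low type's signals. Suppose that $u_h<u+D$, and
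take $s\in M(B)$. The high type's incentive constraint gives
\[
a(s)\leq u_h+c_h(s)<u+c_\ell(s)\leq\Delta .
\]
In particular, the low type does not use $s$. Hence $a(s)=\Delta$, by Bayes' rule
if the high type uses $s$ and by \eqref{eq:d1} if it does not. This contradicts
the display. So $u_h\geq u+D$, and \eqref{eq:bound} holds with equality at every
signal of the high type. This proves (a) and (b).

\textit{Sufficiency.} Assume (a) and (b). At an unused signal, set $a(s)=\Delta$
if $W(s)>D$ and $a(s)=0$ otherwise. Since $W(s)>D$ implies $c_\ell(s)>B$, and
since $u\geq0$, the low type gets at most $u$ at unused signals. By (a), it gets
exactly $u$ at the others. By \eqref{eq:bound}, the high type gets at most $u+D$
at any signal and exactly $u+D$ at its own. We thus have an equilibrium with
$u_h=u+D$. It satisfies \eqref{eq:d1} because $\gamma_\ell-\gamma_h=W-D$.
\end{proof}

\subsection{The maximizing signals}

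\begin{proof}[Proof of Lemma~\ref{lem:max}]
By \eqref{eq:cost}, $C_i$ has slope $p+\epsilon_i<\kappa_i$ on
$I_i=\{q\in(0,L):b_iq>F\}$ and, apart from kinks, slope $\kappa_i$ elsewhere.
Assumption~\ref{ass} gives $b_\ell>b_h$, so $I_h\subseteq I_\ell$.

\textit{Reduction to one variable.} On $I_h$, we have
$C_h'=p+\epsilon_h>\rho(p+\epsilon_\ell)=\rho C_\ell'$. Elsewhere,
$C_h'=\kappa_h>\rho\kappa_\ell\geq\rho C_\ell'$. The bracket in
\[
c_h(s)=\rho\,c_\ell(s)+\bigl[C_h(q)-\rho C_\ell(q)\bigr]
\]
therefore strictly increases with $q$. Among signals with $c_\ell=t$, the one of
least quality is $s(t)$, so it uniquely minimizes $c_h$ and uniquely maximizes
$W$. Hence $M(B)=\{s(t):t\in T(B)\}$, where $T(B)$ is the set of maximizers on
$[0,B]$ of
\[
w(t)=W(s(t))=(1-\rho)\min\{t,Q\}+W_1(q(t)).
\]

\textit{Shape of the objective.} The slope of $W_1$ is $\kappa_\ell-\kappa_h>0$
off $I_\ell$, is $\epsilon_\ell-\epsilon_h>0$ on $I_h$, and is
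$p+\epsilon_\ell-\kappa_h$ on $I_\ell\setminus I_h$. If the last slope is
nonpositive, then $b_h>0$ and $I_\ell\setminus I_h$ has interior $(F/b_\ell,y)$,
where $y=\min\{L,F/b_h\}$. This interval is nonempty exactly when $F>0$ and
$F/b_\ell<L$. So outside the regime \eqref{eq:regime}, both $W_1$ and $w$
strictly increase, and $T(B)=\{B\}$.

In the regime, $W_1$ strictly increases on $[0,x]$, and strictly increases
without bound on $[y,\infty)$. At a strict price, it strictly decreases on
$[x,y]$, so $q_E$ exists and exceeds $y$. At the boundary, it is constant on
$[x,y]$, and $y=q_E$ because $b_h=\epsilon_\ell-\epsilon_h$. In both cases
$W_1(q_E)=W_1(x)$, that is, $C_\ell(q_E)=C_\ell(x)+E$. Since
$C_\ell(x)=\kappa_\ell x$, we get $s(v)=(x,Q)$ and $s(v+E)=(q_E,Q)$.

Thus $w$ strictly increases on $[0,v]$ and on $[v+E,\infty)$, and $w(v+E)=w(v)$.
On $(v,v+E)$, it is below $w(v)$ at a strict price and equal to $w(v)$ at the
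boundary. Its maximizers on $[0,B]$ are therefore those listed.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm}]
Conditions (a) and (b) refer to Lemma~\ref{lem:d1}. By Lemma~\ref{lem:max},
\begin{equation}
\label{eq:slack}
t\in T(B)\text{ and }t<B\quad\Longrightarrow\quad
\text{\eqref{eq:regime} holds and }v\leq t<B\leq v+E .
\end{equation}

\textit{Separation.} A pure separating outcome has assessments $0$ and $\Delta$.
It satisfies (a) exactly when $u=0$, the low type sends the origin, and the high
type's signal has $c_\ell=\Delta$. It then satisfies (b) exactly when that signal
is $s(\Delta)$ and $\Delta\in T(\Delta)$. So only Riley separation can be a D1
outcome. It fails to be one exactly when the offer lies in the regime, the price
is strict, and $v<\Delta<v+E$. The last condition is equivalent to $x<q_R<q_E$.

\textit{Pure pooling.} A pool at a signal with $c_\ell=t$ has $u=\pi\Delta-t$ and
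budget $B=t+(1-\pi)\Delta$. It is a D1 outcome exactly when $t\leq\pi\Delta$, the
signal is $s(t)$, and $t\in T(B)$. By \eqref{eq:slack}, this requires
$v\leq t\leq\pi\Delta$ and $(1-\pi)\Delta=B-t\leq E$. Conversely, if
$v\leq\pi\Delta$ and $(1-\pi)\Delta\leq E$, then $t=v$ qualifies. Since every D1
pool has $t\geq v$, the one of least quality is at $s(v)=(x,Q)$.

\textit{Partial pooling.} In \eqref{eq:alpha}, $\alpha\in(0,1)$ exactly when
$\pi\Delta<v<\Delta$. The assessments are then $0$ at the origin and $v$ at
$s(v)$, so (a) holds with $u=0$. Condition (b) reads $v\in T(\Delta)$, which is
equivalent to $\Delta\leq v+E$.

\textit{Uniqueness.} Suppose that the offer lies outside the regime, or that all
the conditions in (iii) hold, including the two strict ones. Take any D1 outcome.
Assessments average $\pi\Delta$, so by (a) some signal in use has
$u+c_\ell\leq\pi\Delta$. The high type does not use it, for otherwise (b) and
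\eqref{eq:slack} would place the offer in the regime with $v\leq\pi\Delta$. By
(a), any signal used only by the low type has $u+c_\ell=0$. Hence $u=0$, and the
origin is the only such signal.

Now $T(\Delta)$ is a single point $t$, with $t=\Delta$ outside the regime and
$t=v$ in case (iii). By (b), the high type sends only $s(t)$, and by (a) this
signal is assessed at $t$. The low type sends it with some probability $\alpha$
and otherwise sends the origin. Bayes' rule,
$t/\Delta=\pi/[\pi+(1-\pi)\alpha]$, gives $\alpha=0$ when $t=\Delta$ and gives
\eqref{eq:alpha} when $t=v$. These outcomes are Riley separation and partial
pooling at $(x,Q)$, respectively.
\end{proof}

\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theHsection}{supplement.\arabic{section}}

\section{Supplement: arbitrary mixed strategies}

This section is not needed for Theorem~\ref{thm}. It treats the strategies that
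\citet{Vaccari} sets aside. Let $\sigma_\ell$ and $\sigma_h$ be Borel probability
measures on signals, each concentrated on best responses, and put
$\sigma=\pi\sigma_h+(1-\pi)\sigma_\ell$. Bayes' rule now requires $\mu$ to be a
Borel density of $\pi\sigma_h$ with respect to $\sigma$. Condition \eqref{eq:d1}
is imposed outside the closed support of $\sigma$.

\begin{corollary}
Outside the shared-signal regime, and within it at a strict price, every such
equilibrium has finite support. Both uniqueness statements in Theorem~\ref{thm}
therefore hold among all mixed strategies.
\end{corollary}

\begin{proof}
Keep the notation of the proof of Lemma~\ref{lem:d1}, and suppose that
$u_h<u+D$. The relatively open set
$O=\{s:\gamma_h(s)<\min\{\gamma_\ell(s),\Delta\}\}$ then contains $M(B)$. Since
$a\leq\gamma_h$, we have $a<\gamma_\ell$ and $\mu<1$ on $O$. The first inequality
gives $\int_O(1-\mu)\,d\sigma=(1-\pi)\sigma_\ell(O)=0$, and the second then gives
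$\sigma(O)=0$. So $O$ misses the support of $\sigma$, and \eqref{eq:d1} forces
$\mu=1$ on $O$, a contradiction.

Thus $u_h\geq u+D$. As before, \eqref{eq:bound} shows that $\sigma_h$ is
concentrated on $M(B)$ and that $a=u+c_\ell$ holds $\sigma$-almost everywhere. By
Lemma~\ref{lem:max}, $M(B)$ has at most two points. Outside $M(B)$, Bayes' rule
gives $a=0$, and hence $c_\ell=0$, $\sigma$-almost everywhere. So $\sigma$ is
concentrated on $M(B)$ and the origin.
\end{proof}

\end{document}
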